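# A Short Proof of the Stable Manifold Theorem for Cocycles of Semilinear Stochastic Evolution Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the local stable manifold theorem of Mohammed, Zhang and Zhao for compact $C^{k,\epsilon}$ cocycles in Hilbert space (Theorem 2.1). No multiplicative ergodic theorem is used. Kingman's theorem and a Schur complement inequality give the Green function of the linearized cocycle directly, at all real times. One contraction then produces both manifolds, with their smoothness, sharp rates and asymptotic invariance, on a sure event invariant under every real shift.

*Key words and phrases.* Cocycle, stochastic evolution equation (see), stochastic partial differential equation (spde), stationary point, hyperbolicity, Green function, local stable (unstable) manifold.

## 1. Introduction. Hyperbolic stationary points

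Mohammed, Zhang and Zhao showed that a compact smooth cocycle in Hilbert space has local stable and unstable manifolds near a hyperbolic stationary point ([M-Z-Z], Theorem 2.1). Their manifold theorems for see's and spde's rest on this result. The proof starts from Ruelle's multiplicative ergodic theorem, perturbation theorem and two discrete-time manifold theorems [Ru]. It then reworks Ruelle's arguments so that they hold in continuous time on a shift-invariant event.

The shortest later route known to us has three stages:

1. a multiplicative ergodic theorem with a splitting ([L-L], [G-Q], [G-R]);
2. tempered bounds for the projections and for the cocycle on the two subspaces;
3. a Lyapunov–Perron fixed point.

See [C-D-L-S] for evolution equations and [G-R] for general discrete-time cocycles. Recent applications such as [G] also go through the Oseledec splitting.

We keep the third stage, in the sequence-space form of Irwin [I]; cf. [F-H-Y], [Ma], [G-R]. We replace the first two by a determinant inequality and a telescoping sum (Lemmas 3.2 and 3.3). The proof needs no Oseledec filtration, adjoint cocycle, angle estimate, measurable selection or Lyapunov norm. Shift-invariance of the sure event is checked once, and is immediate from its definition.

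The linear argument has antecedents. Passing to a limit in singular value decompositions is Raghunathan's idea [Ra]. Splittings are obtained from uniform singular value conditions, through exterior powers, in [Mor] and [Q-T-Z]. Bounding finite-interval Green functions by Cramer's rule is standard in localization theory [B-G]. The upper bound in Lemma 3.1 is a two-sided form of [Ru], Corollary A.2. None of these results is assumed.

We now fix the setting. Let $(\Omega,\mathcal F,P)$ be a complete probability space with an ergodic group $(\theta_t)_{t\in\mathbf R}$ of $P$-preserving maps. Let $H$ be a real separable Hilbert space, with closed balls $\bar B(x,\rho)$. Fix $k\ge1$ and $\epsilon\in(0,1]$. We write $\|\cdot\|_{k,\epsilon}$ for the $C^{k,\epsilon}$ norm and $[\,\cdot\,]_\epsilon$ for the $\epsilon$-Hölder constant, both on $\bar B(0,1)$.

**Definition 1.1.** A $C^{k,\epsilon}$ *perfect cocycle* is a measurable map $U:\mathbf R^+\times H\times\Omega\to H$, continuous in $(t,x)$ and $C^{k,\epsilon}$ in $x$ on bounded sets, such that
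$$U(0,x,\omega)=x,\qquad U(s+t,\cdot,\omega)=U(t,\cdot,\theta_s\omega)\circ U(s,\cdot,\omega)$$
for all $s,t\ge 0$ and all $\omega$. It is *compact* if $U(t,\cdot,\omega)$ maps bounded sets to relatively compact sets for $t>0$. A random variable $Y:\Omega\to H$ is a *stationary point* if $U(t,Y(\omega),\omega)=Y(\theta_t\omega)$ for all $t\ge0$ and all $\omega$.

Let $U$ be compact and $Y$ stationary. We assume
$$E\log M<\infty,\qquad M(\omega):=1+\sup_{0\le t_1,t_2\le1}\|U(t_2,Y(\theta_{t_1}\omega)+\cdot\,,\theta_{t_1}\omega)\|_{k,\epsilon}.\tag{1.1}$$
This is the integrability hypothesis of [M-Z-Z], required only for the unit ball and the unit time interval. For real $s\le t$ put, suppressing $\omega$,
$$Z(t,s)(x):=U(t-s,Y(\theta_s\omega)+x,\theta_s\omega)-Y(\theta_t\omega),\qquad T(t,s):=DZ(t,s)(0).$$
Then $Z(t,s)(0)=0$ and $Z(t,r)\circ Z(r,s)=Z(t,s)$, and likewise for $T$. Replacing $\omega$ by $\theta_r\omega$ adds $r$ to both time arguments. The operator $T(t,s)$ is the uniform limit on $\bar B(0,1)$ of the maps $x\mapsto nZ(t,s)(x/n)$. Hence it is strongly measurable in $\omega$, and compact for $s<t$.

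From ergodic theory we use only the following two theorems ([K], Chapter 1).

**Theorem 1.1** (Birkhoff, Kingman)

*(i) If $\phi\in L^1(P)$, the averages of $\phi\circ\theta_m$ over $0\le m<n$ and over $-n\le m<0$ converge a.s. to the conditional expectation of $\phi$ given the $\theta_1$-invariant events. For $\phi=1_A$ the limit is positive a.s. on $A$.*

*(ii) If $f_n:\Omega\to[-\infty,\infty)$ are measurable, $f_1^+\in L^1(P)$ and $f_{m+n}\le f_m+f_n\circ\theta_m$, then $f_n/n$ converges a.s. in $[-\infty,\infty)$. The limit has expectation at most $Ef_1$.*

For a bounded operator $B$ between Hilbert spaces, put $V_j(B):=\|\wedge^jB\|$ and $V_0(B):=1$. Then $V_j$ is submultiplicative, $V_j(B)\le\|B\|^j$, and
$$|\det(\langle v_a,Bu_b\rangle)_{a,b\le j}|\le V_j(B)\quad\text{for unit vectors }u_b,v_a.\tag{1.2}$$
If $B$ is compact, with singular values $s_1\ge s_2\ge\cdots$, then $V_j(B)=s_1\cdots s_j$.

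By Theorem 1.1(ii), the limit $L_j:=\lim\frac1n\log V_j(T(n,0))$ exists a.s. For $0\le r\le1$,
$$V_j(T(n+1,0))\le M(\theta_n\omega)^j\,V_j(T(n+r,r))\,M(\omega)^j.$$
Since $\frac1n\log M(\theta_n\omega)\to0$ by (i), we get $L_j\le L_j\circ\theta_r$ a.s. The two sides have the same law, so they are equal a.s., and $L_j$ is non-random by ergodicity. Moreover $L_j/j\le E[j^{-1}\log V_j(T(1,0))]$, which tends to $-\infty$ by compactness and monotone convergence.

It follows that the limits
$$\ell_j:=\lim_{n\to\infty}\tfrac1n\log s_j(T(n,0))\in[-\infty,\infty)$$
exist a.s., are non-random, decrease to $-\infty$, and satisfy $L_j=\ell_1+\dots+\ell_j$.

**Definition 1.2.** The distinct values $\lambda_1>\lambda_2>\cdots$ of the $\ell_j$ form the *Lyapunov spectrum*. The stationary point $Y$ is *hyperbolic* if no $\lambda_i$ is zero.

In [M-Z-Z] the numbers $e^{\lambda_i}$ are defined as the eigenvalues of the norm limit of $[T(t,0)^*T(t,0)]^{1/2t}$. The two definitions agree, because singular values are norm-continuous.

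For hyperbolic $Y$, let $d<\infty$ be the number of positive $\ell_j$, and set
$$\mu_1:=-\ell_{d+1},\qquad \mu_2:=\ell_d\quad(\mu_2:=\infty\text{ if }d=0).$$
Both lie in $(0,\infty]$. In the notation of [M-Z-Z], $\mu_1=-\lambda_{i_0}$ and $\mu_2=\lambda_{i_0-1}$.

**Definition 1.3.** A *linear trajectory* is a function $y$ with $y(t)=T(t,s)y(s)$ for all $s\le t$ in its domain. The *stable subspace* $\mathcal S(\omega)$ consists of the values $y(0)$ of bounded linear trajectories on $[0,\infty)$. The *unstable subspace* $\mathcal U(\omega)$ is defined in the same way with $(-\infty,0]$.

## 2. The non-linear ergodic theorem

By a submanifold of a closed ball we mean the intersection of the ball with an embedded submanifold of $H$ transversal to the bounding sphere. We use the conventions $\sup\emptyset=0$ and $\log0=-\infty$.

**Theorem 2.1** (The local stable manifold theorem)

*Let $Y$ be a hyperbolic stationary point of a compact $C^{k,\epsilon}$ perfect cocycle satisfying (1.1). Fix $\alpha_i\in(0,\mu_i)$, $i=1,2$. There exist a sure event $\Omega^*\in\mathcal F$, with $\theta_t\Omega^*=\Omega^*$ for all $t\in\mathbf R$, and random variables $0<\rho_i<\beta_i<1$ on $\Omega^*$, such that the following holds for every $\omega\in\Omega^*$.*

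*(a) Let $\tilde{\mathcal S}(\omega)$ be the set of $x\in\bar B(Y(\omega),\rho_1(\omega))$ such that*
$$|U(n,x,\omega)-Y(\theta_n\omega)|\le\beta_1(\omega)e^{-\alpha_1n}\quad\text{for all integers }n\ge0.$$
*It is a $C^{k,\epsilon}$ submanifold of that ball, of codimension $d$, and $T_{Y(\omega)}\tilde{\mathcal S}(\omega)=\mathcal S(\omega)$. Each of its points satisfies*
$$\limsup_{t\to\infty}\tfrac1t\log|U(t,x,\omega)-Y(\theta_t\omega)|\le-\mu_1.$$

*(b)*
$$\limsup_{t\to\infty}\frac1t\log\sup_{x\ne x'\in\tilde{\mathcal S}(\omega)}\frac{|U(t,x,\omega)-U(t,x',\omega)|}{|x-x'|}\le-\mu_1.$$

*(c) There is $\tau_1(\omega)<\infty$ such that*
$$U(t,\cdot,\omega)(\tilde{\mathcal S}(\omega))\subseteq\tilde{\mathcal S}(\theta_t\omega),\qquad t\ge\tau_1(\omega).$$
*For all $t\ge0$, $DU(t,Y(\omega),\omega)\mathcal S(\omega)\subseteq\mathcal S(\theta_t\omega)$.*

*(d) Let $\tilde{\mathcal U}(\omega)$ be the set of $x\in\bar B(Y(\omega),\rho_2(\omega))$ that have a history $(y(-n))_{n\ge0}$ with $y(0)=x$ and*
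$$U(1,y(-n-1),\theta_{-n-1}\omega)=y(-n),\qquad|y(-n)-Y(\theta_{-n}\omega)|\le\beta_2(\omega)e^{-\alpha_2n}$$
*for all $n\ge0$. It is a $C^{k,\epsilon}$ submanifold of that ball, of dimension $d$, and $T_{Y(\omega)}\tilde{\mathcal U}(\omega)=\mathcal U(\omega)$. This history is unique. It has a unique extension $y_x:(-\infty,0]\to H$ with $U(t,y_x(s),\theta_s\omega)=y_x(s+t)$ for $0\le t\le-s$, and*
$$\limsup_{t\to\infty}\tfrac1t\log|y_x(-t)-Y(\theta_{-t}\omega)|\le-\mu_2.$$

*(e)*
$$\limsup_{t\to\infty}\frac1t\log\sup_{x\ne x'\in\tilde{\mathcal U}(\omega)}\frac{|y_x(-t)-y_{x'}(-t)|}{|x-x'|}\le-\mu_2.$$

*(f) There is $\tau_2(\omega)<\infty$ such that*
$$\tilde{\mathcal U}(\omega)\subseteq U(t,\cdot,\theta_{-t}\omega)(\tilde{\mathcal U}(\theta_{-t}\omega)),\qquad t\ge\tau_2(\omega).$$
*For all $t\ge0$, $DU(t,Y(\theta_{-t}\omega),\theta_{-t}\omega)$ restricts to a linear homeomorphism of $\mathcal U(\theta_{-t}\omega)$ onto $\mathcal U(\omega)$.*

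*(g) $H=T_{Y(\omega)}\tilde{\mathcal U}(\omega)\oplus T_{Y(\omega)}\tilde{\mathcal S}(\omega)$.*

*In the $C^\infty$ case, that is, when the hypotheses hold for every $k$, both manifolds are $C^\infty$.*

**Remark.** For finite $\mu_i$, the parameters $\epsilon_i$ of [M-Z-Z] are $\mu_i-\alpha_i$. We have made explicit three points that the wording there leaves open.

- When $\mu_1=\infty$, the rate $\alpha_1$ is arbitrary, but is fixed before $\rho_1$ and $\beta_1$.
- The continuous history is unique among histories obeying the bound in (d).
- In the $C^\infty$ case, (1.1) is assumed for each $k$.

These are the readings that the proof in [M-Z-Z] supports. Section 4 shows that the statement becomes false if any of them is dropped.

*Outline of the proof.*

- Along almost every orbit, volumes grow at the rates $L_j$ on all intervals $[s,t]$, up to an error $o(|s|+|t|)$ in the exponent. This property is shift-invariant, and the rest of the proof is pathwise.
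- We invert $T(N,-N)$ on its $d$ leading singular directions. This gives a Green function on $[-N,N]$ whose norm is bounded by ratios of volumes. It converges exponentially as $N\to\infty$.
- Decaying half-orbits, forward or backward, are the fixed points of a smooth contraction built from this Green function.

## 3. Proof of the local stable manifold theorem

Throughout, $o(r)$ denotes a quantity whose modulus is at most $C_\delta+\delta r$ for every $\delta>0$. The constant $C_\delta$ may depend on $\omega$ and on fixed parameters, but not on the time variables.

**Definition 3.1.** A point $\omega$ is *regular* if the following two conditions hold.

**(R1)** $\log^+\|Z(t,s)\|_{k,\epsilon}=o(|s|)$ for $s\le t\le s+1$.

**(R2)** For each $j$ with $L_j>-\infty$,
$$\log V_j(T(t,s))=L_j(t-s)+o(|s|+|t|),\qquad s\le t.$$
If $L_j=-\infty$, the left side is at most $a(t-s)+o(|s|+|t|)$ for each real $a$.

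**Lemma 3.1.** *The set $\Omega^*$ of regular points is a sure event, and $\theta_r\Omega^*=\Omega^*$ for all $r\in\mathbf R$.*

*Proof.* Both conditions are unchanged when $s$ and $t$ are translated by a fixed $r$. This gives the invariance. As $P$ is complete, it remains to show that the conditions hold a.s. Condition (R1) follows from Theorem 1.1(i) and the bound $\|Z(t,s)\|_{k,\epsilon}\le2M(\theta_{\lfloor s\rfloor}\omega)$.

For (R2), put $f(s,t):=\log V_j(T(t,s))$ and fix rationals $a'<L_j<a$. If $L_j=-\infty$, omit $a'$ and all lower bounds below. The events
$$A_C:=\{a'n-C\le f(0,n)\le an+C\ \text{ for all integers }n\ge0\},\qquad C\in\mathbf N,$$
cover almost all of $\Omega$. So for a.e. $\omega$ there is a $C$ such that the integers $m$ with $\theta_m\omega\in A_C$ have positive density in both directions. The two consecutive such integers with $m\le s<m'$ therefore satisfy $m'-m=o(|s|)$.

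For $m\le u\le v\le m'$, Theorem 1.1(i) gives
$$f(u,v)\le j\sum_{m\le l<m'}\log M(\theta_l\omega)=O(m'-m)+o(|m|+|m'|)=o(|s|).$$
Similarly, with $n:=\lfloor t\rfloor$, we have $f(u,v)\le o(|t|)$ for $n\le u\le v\le n+1$. By subadditivity,
$$f(s,t)\ge f(m,n+1)-f(m,s)-f(t,n+1)\ge a'(t-s)-o(|s|+|t|),$$
and, if $t\ge m'$,
$$f(s,t)\le f(s,m')+f(m',n)+f(n,t)\le a(t-s)+o(|s|+|t|).$$
If $t<m'$, the last bound holds because $f(s,t)\le o(|s|)$ and $t-s=o(|s|)$. Since $a',a$ are arbitrary and $t-s\le|s|+|t|$, (R2) follows. ∎

The next inequality takes the place of the multiplicative ergodic theorem.

**Lemma 3.2.** *Let $d\ge1$, and let $X:\mathbf R^d\to H$, $B:H\to H$, $W:H\to\mathbf R^d$ be bounded linear maps with $\Delta:=WBX$ invertible. Put $\kappa:=V_d(W)V_d(X)/|\det\Delta|$. Then*
$$\|X\Delta^{-1}W\|\le\kappa\,V_{d-1}(B),\qquad\|B-BX\Delta^{-1}WB\|\le\kappa\,V_{d+1}(B).$$

*Proof.* Neither $X\Delta^{-1}W$ nor $\kappa$ changes if we multiply $X$ on the right, or $W$ on the left, by an invertible matrix. So we may assume that $X$ and $W^*$ are isometries. Then $\kappa=1/|\det\Delta|$, and
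$$\|\Delta^{-1}\|=V_{d-1}(\Delta)/|\det\Delta|\le\kappa V_{d-1}(B).$$
For unit vectors $u,v\in H$, Schur's determinant formula gives
$$\det\begin{pmatrix}WBX&WBu\\ v^*BX&\langle v,Bu\rangle\end{pmatrix}=\det\Delta\cdot\langle v,(B-BX\Delta^{-1}WB)u\rangle.$$
By (1.2), the left side has modulus at most $V_{d+1}(B)$. ∎

We now construct the unstable part $Q$ of the linear cocycle, in both time directions at once.

**Lemma 3.3.** *For $\omega\in\Omega^*$ there are bounded operators $Q(t,s)$, $s,t\in\mathbf R$, with the following properties. Write $\Pi_s:=Q(s,s)$, and $R(t,s):=T(t,s)-Q(t,s)$ for $s\le t$.*

*(i) $\Pi_s$ is a projection of rank $d$. The operator $Q(t,s)$ equals each of*
$$Q(t,r)Q(r,s)\ \ (r\in\mathbf R),\qquad T(t,r)Q(r,s)\ \ (r\le t),\qquad Q(t,r)T(r,s)\ \ (r\ge s).$$

*(ii) For $0<a<\mu_1$, $0<b<\mu_2$ and $s\le t$,*
$$\|R(t,s)\|\le e^{-a(t-s)+o(|s|+|t|)},\qquad\|Q(s,t)\|\le e^{-b(t-s)+o(|s|+|t|)}.$$

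*(iii) $\Pi_s$ has kernel $\mathcal S(\theta_s\omega)$ and range $\mathcal U(\theta_s\omega)$. For $s\le t$, $T(t,s)$ maps $\mathcal S(\theta_s\omega)$ into $\mathcal S(\theta_t\omega)$, and maps $\mathcal U(\theta_s\omega)$ isomorphically onto $\mathcal U(\theta_t\omega)$.*

*(iv) $Q(t,s)$ is strongly measurable in $\omega$. Replacing $\omega$ by $\theta_r\omega$ turns it into $Q(t+r,s+r)$.*

*Proof.* If $d=0$, take $Q=0$. Then (ii) is (R2) for $j=1$, and (iii) follows as below. Assume now that $d\ge1$.

*Finite intervals.* For an integer $N\ge1$ let $B_N:=T(N,-N)$. Let $X_N$ and $W_N^*$ be the isometries $\mathbf R^d\to H$ whose columns are $d$ leading right singular vectors of $B_N$ and the corresponding left singular vectors. Then $\Delta_N:=W_NB_NX_N$ has determinant $V_d(B_N)$, which is positive by (R2). For $s,t\in[-N,N]$ define
$$Q_N(t,s):=T(t,-N)\,X_N\Delta_N^{-1}W_N\,T(N,s),\qquad R_N:=T-Q_N.$$
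Direct multiplication shows that $Q_N$ satisfies (i) on $[-N,N]$.

For $s\le t$, apply Lemma 3.2 with
$$X=T(s,-N)X_N,\qquad B=T(t,s),\qquad W=W_NT(N,t).$$
Here $\Delta=\Delta_N$, and the two operators estimated in that lemma are $Q_N(s,t)$ and $R_N(t,s)$. By (R2),
$$\kappa\le\frac{V_d(T(N,t))\,V_d(T(s,-N))}{V_d(T(N,-N))}=e^{-L_d(t-s)+o(N)}.$$
Since $L_{d+1}-L_d=-\mu_1$ and $L_{d-1}-L_d=-\mu_2$, (R2) for $j=d\pm1$ gives
$$\|R_N(t,s)\|\le e^{-a(t-s)+o(N)},\qquad\|Q_N(s,t)\|\le e^{-b(t-s)+o(N)}.\tag{3.1}$$

*The limit.* For all $s,t\in[-N,N]$,
$$Q_{N+1}(t,s)-Q_N(t,s)=R_N(t,-N)\,Q_{N+1}(-N,s)-Q_N(t,N)\,R_{N+1}(N,s).$$
To check this, expand $R_N$ and $R_{N+1}$. The terms containing $T$ give the left side. The other two cancel, since both products equal $Q_N(t,N)B_NQ_{N+1}(-N,s)$.

Put $\sigma:=|s|+|t|$. For $N>\sigma$, each of the four factors on the right spans a time of at least $N-\sigma$. So (3.1) yields
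$$\|Q_{N+1}(t,s)-Q_N(t,s)\|\le e^{-(a+b)(N-\sigma)+o(N)}.$$
Hence $Q_N(t,s)$ converges in norm to a limit $Q(t,s)$. The limit satisfies (i); the rank is preserved because projections at distance less than $1$ have equal rank. Summing from $N_0:=\lfloor2\sigma\rfloor+1$, we get
$$\|Q(t,s)-Q_{N_0}(t,s)\|\le e^{-(a+b)\sigma+o(\sigma)}.$$
Since $|t-s|\le\sigma$, this and (3.1) for $N=N_0$ prove (ii).

*The subspaces.* By (i), a linear trajectory $y$ satisfies
$$\Pi_sy(s)=Q(s,t)y(t),\qquad(I-\Pi_t)y(t)=R(t,s)y(s),\qquad s\le t.\tag{3.2}$$
Together with (ii), this gives
$$\begin{aligned}&y\text{ bounded along a sequence of times tending to }+\infty&&\Longrightarrow\quad\Pi_sy(s)\equiv0,\\ &y\text{ bounded along a sequence of times tending to }-\infty&&\Longrightarrow\quad\Pi_ty(t)\equiv y(t).\end{aligned}\tag{3.3}$$
Conversely, $R(\cdot,s)v$ on $[s,\infty)$ and $Q(\cdot,s)v$ on $(-\infty,s]$ are bounded linear trajectories. Their values at $s$ are $(I-\Pi_s)v$ and $\Pi_sv$. This identifies the kernel and range of $\Pi_s$.

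By (i), for $s\le t$,
$$T(t,s)\Pi_s=Q(t,s)=\Pi_tT(t,s),\qquad Q(s,t)T(t,s)=\Pi_s,\qquad T(t,s)Q(s,t)=\Pi_t.$$
This completes (iii). Since $Q(s,t)=\Pi_sQ(s,t)\Pi_t$, it also shows that $Q$ is determined by $T$ and the subspaces. The shift property in (iv) follows.

*Measurability.* Let $\varphi$ be continuous, with $\varphi=0$ on $[0,\frac12]$ and $\varphi(x)=1/x$ for $x\ge1$. By (R2), $s_d(B_N)\to\infty$ and $s_{d+1}(B_N)\to0$. So, for each $\omega\in\Omega^*$ and all large $N$,
$$X_N\Delta_N^{-1}W_N=\varphi(B_N^*B_N)B_N^*.$$
On a separable Hilbert space, strong measurability is preserved by adjoints, products and pointwise limits. By polynomial approximation it is also preserved by $\varphi$. Thus $Q(t,s)$ is strongly measurable. ∎

**Remark.** By (ii) and (iii), $\mathcal S(\omega)$ is the space of vectors with negative exponent, as in [M-Z-Z]. There the unstable subspace is a measurable complement $\mathcal U'$ of $\mathcal S$ with $T(t,0)\mathcal U'(\omega)=\mathcal U'(\theta_t\omega)$. Any such complement equals $\mathcal U$ a.s. Indeed, $v\in\mathcal U'(\omega)$ has a linear history $y$ in $\mathcal U'$, and $\Pi_{-n}y(-n)\to0$ by (3.2). By recurrence, the inverse of $\Pi_{-n}|\mathcal U'(\theta_{-n}\omega)$ is bounded along a subsequence. So $v\in\mathcal U(\omega)$ by (3.3).

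From here on we treat the stable case $i=1$ and the unstable case $i=2$ together. Write $\mu=\mu_i$, $\alpha=\alpha_i$, and set
$$\begin{array}{llll}i=1:&\mathbb T=\{0,1,2,\dots\},&p=I-\Pi_0,&(Jv)_n=R(n,0)v;\\ i=2:&\mathbb T=\{0,-1,-2,\dots\},&p=\Pi_0,&(Jv)_n=Q(n,0)v.\end{array}$$
Let $\mathbb T':=\{m\in\mathbb T:m+1\in\mathbb T\}$. Let $\mathcal E_\gamma$ be the Banach space of sequences $\mathbf x=(x_n)_{n\in\mathbb T}$ in $H$ with
$$\|\mathbf x\|_\gamma:=\sup_ne^{\gamma|n|}|x_n|<\infty.$$
Define the Green function and the Green operator by
$$G(t,s):=\begin{cases}R(t,s),&t\ge s,\\-Q(t,s),&t<s,\end{cases}\qquad(\Gamma\mathbf f)_n:=\sum_{m\in\mathbb T'}G(n,m+1)f_m.$$

**Lemma 3.4.** *Let $\omega\in\Omega^*$, $0<\gamma<\mu$ and $\gamma'>\gamma$. Then*
$$e^{\gamma(|n|-|j|)}\|G(n+r,j+r)\|\le e^{o(|j|+|r|)},\qquad n,j\in\mathbb T,\ r\in\mathbf R.\tag{3.4}$$
*The operators $J:H\to\mathcal E_\gamma$ and $\Gamma:\mathcal E_{\gamma'}\to\mathcal E_\gamma$ are bounded. For $\mathbf x\in\mathcal E_\gamma$ and $\mathbf f\in\mathcal E_{\gamma'}$, the recursion*
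$$x_{m+1}=T(m+1,m)x_m+f_m,\qquad m\in\mathbb T',\tag{3.5}$$
*holds if and only if $\mathbf x=Jv+\Gamma\mathbf f$ for some $v\in pH$. In that case $v=px_0$.*

*Proof.* If $|n|>|j|$, the operator in (3.4) is $R$ for $i=1$ and $-Q$ for $i=2$. So Lemma 3.3(ii) applies with a rate in $(\gamma,\mu)$. If $|n|\le|j|$, the prefactor is at most $1$, and that lemma applies with some positive rate. In both cases the left side of (3.4) is at most $e^{-\nu|n-j|+o(|n|+|j|+|r|)}$ for a fixed $\nu>0$. Now $|n|\le|j|+|n-j|$ gives (3.4).

We have $(Jv)_n=\pm G(n,0)v$, except that $(Jv)_0=v-G(0,0)v$ for $i=2$. Boundedness of $J$ and $\Gamma$ therefore follows from (3.4) with $r=0$.

By Lemma 3.3(i),
$$G(n+1,j)-T(n+1,n)G(n,j)=\delta_{j,n+1}I.$$
Thus $\Gamma\mathbf f$ solves (3.5). The same lemma shows that $Jv$ solves the homogeneous recursion, and that
$$J=Jp,\qquad(Jv)_0=pv,\qquad p(\Gamma\mathbf f)_0=0.$$
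This proves the "if" part and the formula for $v$.

Conversely, suppose that $\mathbf x$ solves (3.5). Then $\mathbf y:=\mathbf x-Jx_0-\Gamma\mathbf f$ is a bounded linear trajectory on $\mathbb T$ with $py_0=0$. For $i=1$, (3.3) gives $\Pi_0y_0=0$, so $y_0=0$ and $\mathbf y=0$. For $i=2$, (3.3) and (3.2) give $y_n=\Pi_ny_n=Q(n,0)py_0=0$. ∎

***Proof of Theorem 2.1.*** Let $\omega\in\Omega^*$. Put
$$g_m:=Z(m+1,m)-T(m+1,m),\qquad\mathbf g(\mathbf x):=(g_m(x_m))_{m\in\mathbb T}.$$
Then $g_m(0)=0$ and $Dg_m(0)=0$.

*Step 1. The radii.* Let $\eta:=\epsilon\alpha/3$ and $c:=e^{\alpha+\eta}/(1-e^{-\eta})$. Define
$$K(\omega):=1+\sup_{n,j\in\mathbb T}e^{\alpha|n|-(\alpha+\eta)|j|}\|G(n,j)\|+\sup_{m\in\mathbb T}e^{-\eta|m|}[Dg_m]_\epsilon,$$
$$\beta=\beta_i:=(8cK^3)^{-1/\epsilon},\qquad\rho=\rho_i:=\beta/(3K^2).$$
By separability of $H$ and Lemma 3.3(iv), these suprema are countable suprema of measurable functions. By (3.4), (R1) and the shift property, $K$ is finite and $\log K(\theta_r\omega)=o(|r|)$. Thus $\rho$ and $\beta$ are random variables with $0<\rho<\beta<1$, and
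$$\log\rho(\theta_r\omega)=o(|r|),\qquad r\in\mathbf R.\tag{3.6}$$
The definition of $K$ gives
$$\|p\|\le\|J\|_{H\to\mathcal E_\alpha}\le K,\qquad\|\Gamma\|_{\mathcal E_{\alpha+2\eta}\to\mathcal E_\alpha}\le cK,\qquad\|Dg_m(u)\|\le Ke^{\eta|m|}|u|^\epsilon\quad(|u|\le1).\tag{3.7}$$

*Step 2. The map $\mathbf g$ is $C^{k,\epsilon}$ from the open unit ball of $\mathcal E_\alpha$ to $\mathcal E_{\alpha+2\eta}$.* Remove the weights to identify both spaces with $\ell^\infty(\mathbb T,H)$. Then $\mathbf g$ acts coordinatewise by
$$\hat g_m(u):=e^{(\alpha+2\eta)|m|}g_m(e^{-\alpha|m|}u).$$
These maps vanish at $0$ together with their first derivatives, and $[D\hat g_m]_\epsilon\le e^{-\eta|m|}[Dg_m]_\epsilon\le K$. A derivative of order $j\ge2$ acquires the factor $e^{(\alpha+2\eta-j\alpha)|m|}\le e^{-\eta|m|}$. Hence $\sup_m\|\hat g_m\|_{k,\epsilon}<\infty$ by (R1).

In particular, for $0\le j<k$ and uniformly in $m$,
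$$\|D^j\hat g_m(u+w)-D^j\hat g_m(u)-D^{j+1}\hat g_m(u)w\|\le C|w|^{1+\epsilon}.$$
So $\mathbf g$ may be differentiated coordinatewise $k$ times, and it inherits the uniform $C^{k,\epsilon}$ bound. Also $\|D\mathbf g(\mathbf x)\|\le K\|\mathbf x\|_\alpha^\epsilon$. By (3.7),
$$\|\Gamma D\mathbf g(\mathbf x)\|_{\mathcal E_\alpha\to\mathcal E_\alpha}\le cK^2\beta^\epsilon=\frac1{8K}\qquad\text{for }\|\mathbf x\|_\alpha\le\beta.\tag{3.8}$$

*Step 3. The manifolds.* Call $\mathbf x$ *admissible* if
$$x_{m+1}=Z(m+1,m)(x_m)\quad(m\in\mathbb T'),\qquad\|\mathbf x\|_\alpha\le\beta,\qquad|x_0|\le\rho.$$
Let $\mathcal W$ be the set of initial values $x_0$ of admissible sequences. By definition, $Y(\omega)+\mathcal W$ is $\tilde{\mathcal S}(\omega)$ for $i=1$ and $\tilde{\mathcal U}(\omega)$ for $i=2$.

Let $\mathcal D:=\{v\in pH:|v|<\beta/(2K)\}$. For $v\in\mathcal D$, (3.7) and (3.8) show that
$$\mathbf x\mapsto Jv+\Gamma\mathbf g(\mathbf x)$$
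is a contraction of the closed $\beta$-ball of $\mathcal E_\alpha$ into its interior. Let $\xi(v)$ be its fixed point. By the implicit function theorem, $\xi$ is $C^k$, with
$$D\xi=(I-\Gamma D\mathbf g(\xi))^{-1}J,\qquad\|D\xi\|\le2K.\tag{3.9}$$
Differentiating (3.9) expresses $D^k\xi$ as a polynomial in $J$, the inverse above, and the maps $\Gamma D^j\mathbf g(\xi)$, $1\le j\le k$. All of these are bounded and $\epsilon$-Hölder in $v$. So $\xi$ is $C^{k,\epsilon}$.

Put
$$h(v):=\xi(v)_0=v+(\Gamma\mathbf g(\xi(v)))_0.$$
The last term lies in $\ker p$, so $h(\mathcal D)$ is a $C^{k,\epsilon}$ graph over $\mathcal D$. Since $\xi(0)=0$ and $D\mathbf g(0)=0$, the graph passes through $0$ with tangent space $pH$. By (3.8) and (3.9), $\|Dh-I\|\le\frac14$. Hence $\langle h(v),Dh(v)v\rangle\ge\frac7{16}|v|^2$, and the graph is transversal to all spheres centered at $0$.

By Lemma 3.4, $\xi(v)$ is admissible whenever $|h(v)|\le\rho$. Conversely, an admissible $\mathbf x$ satisfies $\mathbf x=Jpx_0+\Gamma\mathbf g(\mathbf x)$, and $|px_0|\le K\rho<\beta/(2K)$. So $\mathbf x=\xi(px_0)$. Therefore
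$$\mathcal W=h(\mathcal D)\cap\bar B(0,\rho),$$
and an admissible sequence is determined by $x_0$. With Lemma 3.3(iii), this proves the manifold and tangency assertions in (a) and (d), the uniqueness of the discrete history, the linear assertions in (c) and (f), and (g).

*Step 4. The rates.* We claim that for each $\gamma\in[\alpha,\mu)$ there is $C_\gamma(\omega)$ such that
$$\|\mathbf x-\mathbf x'\|_\gamma\le C_\gamma|x_0-x_0'|\quad\text{for all admissible }\mathbf x,\mathbf x'.\tag{3.10}$$
For $\gamma=\alpha$ this follows from (3.9), with $C_\alpha=2K^2$. Since $|x_m|,|x_m'|\le e^{-\alpha|m|}$, the last bound in (3.7) gives
$$\|\mathbf g(\mathbf x)-\mathbf g(\mathbf x')\|_{\gamma+2\eta}\le K\|\mathbf x-\mathbf x'\|_\gamma.$$
Moreover,
$$\mathbf x-\mathbf x'=J(x_0-x_0')+\Gamma(\mathbf g(\mathbf x)-\mathbf g(\mathbf x')).$$
By Lemma 3.4, (3.10) for $\gamma$ thus implies (3.10) for every exponent below $\min(\mu,\gamma+2\eta)$. Any given exponent below $\mu$ is reached in finitely many steps, which proves the claim.

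For real $t$ in the half-line spanned by $\mathbb T$, put $x(t):=Z(t,\lfloor t\rfloor)(x_{\lfloor t\rfloor})$. By the cocycle property, $Z(t,s)(x(s))=x(t)$ for $s\le t$, and no other extension of $\mathbf x$ has this property. By (R1), $Z(t,\lfloor t\rfloor)$ has Lipschitz constant at most $e^{o(|t|)}$ on the unit ball. Applying (3.10) with a slightly larger exponent, we obtain
$$|x(t)-x'(t)|\le C_\gamma'(\omega)\,e^{-\gamma|t|}\,|x_0-x_0'|,\qquad\alpha\le\gamma<\mu.\tag{3.11}$$
Letting $\gamma\uparrow\mu$ gives (b) and (e). Taking $\mathbf x'=0$ completes (a) and (d); the history in (d) is $t\mapsto Y(\theta_t\omega)+x(t)$.

*Step 5. Invariance.* Let $\mathbf x$ be admissible, and let $r\ge0$ if $i=1$, $r\le0$ if $i=2$. The sequence $(x(r+n))_{n\in\mathbb T}$ is an orbit of $Z$ over $\theta_r\omega$. By (3.11) with $\mathbf x'=0$, its norm in $\mathcal E_\alpha$ is at most $C_\alpha'(\omega)e^{-\alpha|r|}$. By (3.6) there is $\tau_i(\omega)$, independent of $\mathbf x$, such that
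$$C_\alpha'(\omega)e^{-\alpha|r|}\le\rho(\theta_r\omega)<\beta(\theta_r\omega),\qquad|r|\ge\tau_i(\omega).$$
For such $r$ the shifted sequence is admissible for $\theta_r\omega$, so $x(r)\in\mathcal W(\theta_r\omega)$. For $i=1$ we have $x(r)=Z(r,0)(x_0)$, which proves (c). For $i=2$ we have $x_0=Z(0,r)(x(r))$, which proves (f).

Finally, if the hypotheses hold for every $k$, require (R1) for every $k$ in Definition 3.1. Lemma 3.1 remains true. The objects $K,\beta,\rho,h$ do not depend on $k$, so Steps 2 and 3 show that $h$ is $C^\infty$. ∎

## 4. Consequences for see's and spde's. Three examples

*(a) Stochastic equations.*

Section 4 of [M-Z-Z] treats semilinear see's, parabolic spde's, reaction-diffusion equations and Burgers equation. In each case the authors combine their Theorem 2.1 with cocycle estimates from Part I of their work. We do not revisit those estimates. Wherever they give the hypotheses of that theorem, the proof above applies.

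The remaining examples justify the remark after Theorem 2.1 and are not used in its proof. In each of them $Y=0$.

*(b) The rate must be fixed when $\mu_1=\infty$.*

Let $S(t)$ be Riemann–Liouville integration of order $t$ on $L^2(0,1)$. This is a strongly continuous semigroup ([H-P], Chapter XXIII). For $t>0$ it is convolution with an integrable kernel, hence compact. Since $\|S(n)\|\le1/n!$, we have $\lambda_1=-\infty$ and $\mathcal S=H$.

If the bound in Theorem 2.1(a) were imposed for all rates at once, it would force $S(1)x=0$, and so $x=0$. The resulting set is not tangent to $\mathcal S$.

*(c) Asymptotic decay alone does not determine a history.*

Let $\tilde S(t)$ be $S(t)$ composed with right translation by $t$. The two factors commute. So $\tilde S$ is a positive strongly continuous semigroup, compact for $t>0$ and zero for $t\ge1$. Let $A$ be its generator, and put
$$q:=\int_0^1\!\!\int_0^1\langle\tilde S(s+t)\mathbf 1,\mathbf 1\rangle\,ds\,dt>0.$$
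On $\mathbf R\times L^2(0,1)$ consider the $2$-periodic system
$$\begin{array}{lll}\dot x=0,&\dot w=Aw+(3x-4x^2)\mathbf 1,&0\le t<1,\\ \dot x=q^{-1}\langle w,\mathbf 1\rangle,&\dot w=Aw,&1\le t<2.\end{array}$$
Its mild solutions form a compact polynomial cocycle over the translations of $\mathbf R/2\mathbf Z$, and (1.1) holds. The period map is $(x,w)\mapsto(4x(1-x),0)$, so the exponents are $\log2$ and $-\infty$.

The solution with values $(\sin^2(2^{-n}\pi),0)$ at the times $-2n$ vanishes for $t\ge0$ and decays backwards at the rate $\log2$. Thus $0$ has two continuous histories with the asymptotic decay in Theorem 2.1(d).

*(d) The $C^\infty$ assertion needs integrability of the higher derivatives.*

Let $N_t\ge1$ be constant on consecutive unit intervals with a uniform random phase. Let its values be independent and identically distributed, with $E\log N_0=\infty$. The planar system
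$$\dot x=-x,\qquad\dot y=y-N_t^{-k-1}(1-\cos(N_tx))$$
generates a $C^\infty$ cocycle with exponents $\pm1$, and (1.1) holds for the given $k$. Its stable manifold is the graph of
$$x\mapsto\int_0^\infty e^{-t}N_t^{-k-1}\bigl(1-\cos(N_te^{-t}x)\bigr)\,dt.$$
This function is a constant minus the Fourier transform of a finite symmetric positive measure. If it had $2j$ derivatives at $0$, that measure would have a finite moment of order $2j$, that is,
$$\int_0^\infty e^{-(2j+1)t}N_t^{2j-k-1}\,dt<\infty.$$
By the Borel–Cantelli lemma, $\limsup\frac1n\log N_n=\infty$ a.s. So the integral diverges once $2j>k+1$, and the manifold is a.s. not $C^\infty$.

## References

[B-G] Bourgain, J., and Goldstein, M., On nonperturbative localization with quasi-periodic potential, *Ann. of Math.* 152 (2000), 835–879.

[C-D-L-S] Caraballo, T., Duan, J., Lu, K., and Schmalfuss, B., Invariant manifolds for random and stochastic partial differential equations, arXiv:0901.0382.

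[F-H-Y] Fathi, A., Herman, M. R., and Yoccoz, J.-C., A proof of Pesin's stable manifold theorem, in *Geometric Dynamics*, Lecture Notes in Math. 1007, Springer (1983).

[G] Ghani Varzaneh, M., Invariant manifolds and stability for singular SPDEs, arXiv:2609.33771.

[G-Q] González-Tokman, C., and Quas, A., A semi-invertible operator Oseledets theorem, arXiv:1105.5609.

[G-R] Ghani Varzaneh, M., and Riedel, S., Oseledets splitting and invariant manifolds on fields of Banach spaces, arXiv:1912.07985.

[H-P] Hille, E., and Phillips, R. S., *Functional Analysis and Semi-Groups*, Amer. Math. Soc. (1957).

[I] Irwin, M. C., On the stable manifold theorem, *Bull. London Math. Soc.* 2 (1970), 196–198.

[K] Krengel, U., *Ergodic Theorems*, de Gruyter (1985).

[L-L] Lian, Z., and Lu, K., Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space, *Mem. Amer. Math. Soc.* 206, no. 967 (2010).

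[Ma] Mañé, R., Lyapounov exponents and stable manifolds for compact transformations, in *Geometric Dynamics*, Lecture Notes in Math. 1007, Springer (1983).

[M-Z-Z] Mohammed, S.-E. A., Zhang, T., and Zhao, H., The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations II: Existence of stable and unstable manifolds, arXiv:math/0503321. Parts I and II appear together in *Mem. Amer. Math. Soc.* 196, no. 917 (2008).

[Mor] Morris, I. D., Dominated splittings for semi-invertible operator cocycles on Hilbert space, arXiv:1403.0824.

[Q-T-Z] Quas, A., Thieullen, P., and Zarrabi, M., Explicit bounds for separation between Oseledets subspaces, arXiv:1808.07230.

[Ra] Raghunathan, M. S., A proof of Oseledec's multiplicative ergodic theorem, *Israel J. Math.* 32 (1979), 356–362.

[Ru] Ruelle, D., Characteristic exponents and invariant manifolds in Hilbert space, *Ann. of Math.* 115 (1982), 243–290.
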